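\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\Cy}{\mathrm{O}}
\newcommand{\Mob}{\operatorname{H}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\OS}{\operatorname{OS}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Top-heavy inequalities for intervals in combinatorial geometries}
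\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the top-heavy theorem of Braden, Huh, Matherne, Proudfoot, and Wang from the flats of a matroid to intervals of flats. The doubly indexed Whitney numbers of the first kind and the numbers of saturated chains are top-heavy along every diagonal, the main diagonal being the original theorem. For ranks strictly between zero and the rank of the matroid, we determine exactly when one such number is bounded below by a positive multiple of another, and we find the best constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Results}
Let $\M$ be a loopless matroid of rank $d$ on a finite set $E$. Its lattice of flats is denoted $\cL(\M)$, its set of flats of rank $k$ is $\cL^k(\M)$, and $W_k(\M)=|\cL^k(\M)|$. For a flat $F$, the {\bf localization} $\M^F$ and the {\bf contraction} $\M_F$ have lattices of flats $[\varnothing,F]$ and $[F,E]$.

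Braden, Huh, Matherne, Proudfoot, and Wang \cite[Theorem 1.1]{SHT} proved the conjecture of Dowling and Wilson that
\begin{equation}\label{eq:DW}
W_k(\M)\le W_j(\M)\qquad\text{for } k\le j\le d-k,
\end{equation}
together with a matching version and an equivariant version. We show that these statements are the main diagonal of a two-parameter family.

A {\bf \boldmath$b$-chain} is a sequence of flats $F_\bullet=(F_0,\dots,F_b)$ in which each term covers the preceding one. We say that it {\bf starts} in rank $\rk F_0$. For $0\le k\le l\le d$, let $s_{k,l}(\M)$ be the number of $(l-k)$-chains starting in rank $k$, and let
\[
w_{k,l}(\M)=\sum_{\substack{F\in\cL^k(\M),\ G\in\cL^l(\M)\\ F\le G}}|\mu(F,G)|,
\]
where $\mu$ is the M\"obius function of $\cL(\M)$. Up to sign, the $w_{k,l}$ are the {\bf doubly indexed Whitney numbers of the first kind} of Greene and Zaslavsky \cite{GZ}. The numbers $w_{0,l}$ are the unsigned coefficients of the characteristic polynomial, and $w_{k,k}=s_{k,k}=W_k$.

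Two flats $F$ and $J$ are {\bf skew} if $\rk(F\vee J)=\rk F+\rk J$. If $J$ is skew to $F_b$, then
\[
F_\bullet\vee J=(F_0\vee J,\dots,F_b\vee J)
\]
is again a $b$-chain, which we call a {\bf translate} of $F_\bullet$. We write $\OS^b(\M)$ for the degree $b$ part of the rational Orlik--Solomon algebra, and we fix a finite group $\Gamma$ acting on $\M$.

\begin{theorem}\label{thm:main}
Let $b,k,j$ be nonnegative integers with $k\le j\le d-b-k$.
\begin{enumerate}[(1)]\itemsep 5pt
\item We have $w_{k,k+b}(\M)\le w_{j,j+b}(\M)$ and $s_{k,k+b}(\M)\le s_{j,j+b}(\M)$.
\item The $b$-chains starting in rank $k$ can be mapped injectively to the $b$-chains starting in rank $j$ so that each chain goes to one of its translates.
\item There is an injection of representations of $\Gamma$
\[
\bigoplus_{F\in\cL^k(\M)}\OS^b(\M_F)\longrightarrow\bigoplus_{F\in\cL^j(\M)}\OS^b(\M_F).
\]
The same holds for the permutation representations on the $b$-chains starting in ranks $k$ and $j$.
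\end{enumerate}
\end{theorem}

For $b=0$, these are the three parts of \cite[Theorem 1.1]{SHT}. For $b=1$, the theorem says that the edges of the Hasse diagram of a geometric lattice are top-heavy. For $k=0$ and $j=d-b$, it gives
\[
\sum_{\rk G=b}|\mu(\varnothing,G)|\ \le\sum_{\rk F=d-b}|\mu(F,E)|.
\]
Thus the characteristic polynomial of a geometric lattice is dominated, in the absolute value of each coefficient, by that of the opposite lattice.

The next theorem gives the optimal range and the optimal constants, and it also compares different diagonals. For the Boolean matroid $\B_d$ of rank $d$, we have
\[
w_{k,l}(\B_d)=\frac{d!}{k!\,(l-k)!\,(d-l)!}\qquad\text{and}\qquad s_{k,l}(\B_d)=\frac{d!}{k!\,(d-l)!}.
\]

\begin{theorem}\label{thm:optimal}
Let $0\le k\le l\le d$ and $0\le k'\le l'\le d$, and consider the condition
\begin{equation}\label{eq:order}
l\le l',\qquad l-k\le l'-k',\qquad k'\le\max(k,d-l).
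\end{equation}
\begin{enumerate}[(1)]\itemsep 5pt
\item If \eqref{eq:order} holds, then every matroid $\M$ of rank $d$ satisfies
\[
\frac{w_{k',l'}(\M)}{w_{k,l}(\M)}\ge\frac{w_{k',l'}(\B_d)}{w_{k,l}(\B_d)}
\qquad\text{and}\qquad
\frac{s_{k',l'}(\M)}{s_{k,l}(\M)}\ge\frac{s_{k',l'}(\B_d)}{s_{k,l}(\B_d)}.
\]
\item If \eqref{eq:order} fails and $1\le k\le l\le d-1$, then both ratios have infimum zero over the matroids of rank $d$.
\end{enumerate}
\end{theorem}

On the main diagonal, the method also finds the best inequality with a constant term.

\begin{theorem}\label{thm:diagonal}
For $1\le k\le j\le d-k$, we have
\[
\frac{W_k(\M)-\binom dk}{\binom{d-2}{k-1}}\ \le\ \frac{W_j(\M)-\binom dj}{\binom{d-2}{j-1}}.
\]
\end{theorem}

The case $j=d-k$ is the inequality $W_k\le W_{d-k}$, and the case $k=1$ is the lower bound of Dowling and Wilson \cite{DW1} for $W_j$ in terms of $W_1$. Both sides equal $n-2$ for $U_{2,n}\oplus\B_{d-2}$, where $U_{r,n}$ is the uniform matroid of rank $r$ on $n$ elements. When $k<j$, the ratio $W_j/W_k$ is unbounded on the matroids $U_{d,n}$. In that case Theorem \ref{thm:diagonal} and the inequality $W_k\ge\binom dk$ therefore cut out the closed convex hull of all pairs $(W_k,W_j)$ in rank $d$.

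The weight $|\mu(F,G)|$ in Theorem \ref{thm:main} cannot be replaced by $1$ for any $b\ge2$. Section \ref{sec:second} discusses the unweighted count, for which one range of parameters remains open.

\subsection{Proof strategy}\label{sec:strategy}
The {\bf graded M\"obius algebra} $\Mob(\M)$ has a basis $\{y_F\}_{F\in\cL(\M)}$ over $\Q$, with $y_F$ in degree $\rk F$. The product $y_Fy_J$ is $y_{F\vee J}$ if $F$ and $J$ are skew, and is zero otherwise.

We define the {\bf chain module} $\Ch_b(\M)$ to be the rational vector space with basis the $b$-chains, graded by starting rank, with the action
\begin{equation}\label{eq:action}
y_J\cdot F_\bullet=\begin{cases}F_\bullet\vee J&\text{if $J$ is skew to $F_b$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Thus $\Ch_0(\M)=\Mob(\M)$. In Section \ref{sec:chains} we check that this is a graded $\Mob(\M)$-module, and we find a $\Gamma$-stable graded submodule $\Cy_b(\M)$ satisfying
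\begin{equation}\label{eq:cycles}
\dim\Cy_b(\M)^k=w_{k,k+b}(\M)\qquad\text{and}\qquad \Cy_b(\M)^k\cong\bigoplus_{F\in\cL^k(\M)}\OS^b(\M_F),
\end{equation}
where the isomorphism is $\Gamma$-equivariant. Our main algebraic statement applies to every submodule of the chain module.

\begin{theorem}\label{thm:lefschetz}
Let $\N$ be a graded $\Mob(\M)$-submodule of $\Ch_b(\M)$, and let $0\le k\le j\le d-b-k$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $\ell=\sum_{p\in\cL^1(\M)}c_py_p$ with all $c_p>0$, then $\ell^{j-k}\colon\N^k\to\N^j$ is injective.
\item We have $\displaystyle\frac{\dim\N^k}{\binom{d-b}{k}}\le\frac{\dim\N^j}{\binom{d-b}{j}}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:lefschetz} and \eqref{eq:cycles}]
Take all $c_p$ equal to $1$, so that multiplication by $\ell$ commutes with $\Gamma$. Theorem \ref{thm:lefschetz}(1) for $\N=\Cy_b(\M)$ and $\N=\Ch_b(\M)$ gives parts (1) and (3).

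For part (2), let $\mathscr A$ be a set of $b$-chains starting in rank $k$. The injective map $\ell^{j-k}$ sends the span of $\mathscr A$ into the span of those translates of members of $\mathscr A$ that start in rank $j$. There are thus at least $|\mathscr A|$ such translates, and Hall's marriage theorem applies.
\end{proof}

To prove Theorem \ref{thm:lefschetz}, we replace the last flat of a chain by the sum of the hyperplanes that separate it from the preceding flat. This operation is injective and $\Mob(\M)$-linear. After $b$ steps, it embeds $\Ch_b(\M)$ in a direct sum of intersection cohomology modules of matroids of rank $d-b$. Part (1) then comes from the hard Lefschetz theorem of \cite{SHT}. For part (2), we delete elements one at a time until only Boolean algebras remain.

\subsection{The realizable case}
Suppose that $\M$ is the matroid of an essential arrangement of linear hyperplanes in $\mathbb C^d$. The hyperplanes through a point $v$ form a flat of $\M$. Let $X_k$ be the set of points $v$ for which this flat has rank $k$. The connected components of $X_k$ are indexed by $\cL^k(\M)$, and the component of $F$ is the complement of an arrangement realizing $\M_F$. By \cite{OS},
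\[
\Mob^b(X_k;\Q)\cong\bigoplus_{F\in\cL^k(\M)}\OS^b(\M_F),
\]
where the left side is singular cohomology. The inequality \eqref{eq:DW} compares the numbers of components of $X_k$ and $X_j$. Theorem \ref{thm:main} compares their cohomology in every degree $b\le d-k-j$. Theorem \ref{thm:optimal} shows that this range of degrees cannot be enlarged when $1\le k<j$.

\subsection{Whitney numbers and Lefschetz operators}
The inequalities \eqref{eq:DW} were conjectured in \cite{DW1,DW2}. Huh and Wang \cite{HW} proved them for realizable matroids, using the argument of Bj\"orner and Ekedahl \cite{BE} that restricts the hard Lefschetz theorem to a submodule of intersection cohomology. We use that argument as well. Since \cite{SHT}, a shorter proof of \eqref{eq:DW} has been given by Amini, Huh, and Larson \cite{AHL}, and the intersection cohomology module has been characterized intrinsically \cite{Parity}. One cannot strengthen \eqref{eq:DW} to unimodality, since the sequence $W_k$ can have any number of peaks \cite{DLLW}. Inequalities for flags in geometric lattices were obtained by Nyman and Swartz \cite{NS} from convex ear decompositions. We know of no earlier form of Theorem \ref{thm:main} for $b\ge1$, beyond special cases that follow by counting or by applying \eqref{eq:DW} to intervals.

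Two further ideas are borrowed. Lemma \ref{lem:radon} is a form of the injectivity of the Radon transform from points to hyperplanes; see Kung \cite{Kung}. Proposition \ref{prop:boolean} carries out, for arbitrary submodules, the induction by which Ferroni, Matherne, Stevens, and Vecchi \cite{FMSV} deduced the $\gamma$-positivity of $Z$-polynomials from the deletion formula of Braden and Vysogorets \cite{BV}. Related filtrations of Lefschetz modules by square-zero operators appear in work of Coron, Ferroni, and Li \cite{CFL}.

\subsection{Outline}
Section \ref{sec:chains} constructs the chain modules and their embedding, by elementary arguments. Section \ref{sec:IH} states the facts about intersection cohomology that we use, and describes the Hilbert functions of its submodules. Section \ref{sec:proofs} proves Theorems \ref{thm:lefschetz}, \ref{thm:diagonal}, and \ref{thm:optimal}. Section \ref{sec:second} concerns unweighted intervals.

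All the objects above depend only on the lattice of flats, so we assume from now on that $\M$ is simple.

\section{The chain modules of a matroid}\label{sec:chains}

\subsection{The module structure}
Let $F\le G$ be flats, and let $J$ be skew to $G$. Semimodularity gives
\[
\rk(G\vee J)-\rk(F\vee J)\le\rk G-\rk F,
\]
so $J$ is skew to $F$. In particular, a translate of a $b$-chain is a $b$-chain, and \eqref{eq:action} defines an operator of degree $\rk J$.

For flats $J$ and $K$, each of $y_J\cdot(y_K\cdot F_\bullet)$ and $(y_Jy_K)\cdot F_\bullet$ is nonzero exactly when
\[
\rk(F_b\vee J\vee K)=\rk F_b+\rk J+\rk K,
\]
and then both equal $F_\bullet\vee J\vee K$. Hence $\Ch_b(\M)$ is a graded $\Mob(\M)$-module. The group $\Gamma$ acts on it compatibly with its action on $\Mob(\M)$.

For a flat $K$, there is a surjective algebra homomorphism $\Mob(\M)\to\Mob(\M^K)$ that sends $y_J$ to $y_J$ if $J\le K$ and to zero otherwise. We use it to regard $\Mob(\M^K)$-modules as $\Mob(\M)$-modules.

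\subsection{The submodule of cycles}
For $0<i<b$, let $\partial_i$ be the linear map on $\Ch_b(\M)$ that forgets the flat $F_i$. Its target has as a basis the sequences obtained from $b$-chains in this way, and formula \eqref{eq:action} makes the target an $\Mob(\M)$-module. The condition in \eqref{eq:action} involves only the last flat, which $\partial_i$ retains. Therefore $\partial_i$ is a homomorphism of graded modules.

\begin{definition}
We set $\Cy_b(\M)=\bigcap_{0<i<b}\ker\partial_i$. For $b\le1$, this means $\Cy_b(\M)=\Ch_b(\M)$.
\end{definition}

\begin{lemma}
The subspace $\Cy_b(\M)$ is a $\Gamma$-stable graded submodule of $\Ch_b(\M)$, and \eqref{eq:cycles} holds.
\end{lemma}

\begin{proof}
The first assertion holds because the $\partial_i$ are equivariant homomorphisms. They also preserve the endpoints $(F_0,F_b)$. Hence $\Cy_b(\M)^k$ is a direct sum of pieces $\Cy(F,G)$ indexed by the pairs $F\le G$ of ranks $k$ and $k+b$.

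If $b\le1$, then $\Cy(F,G)$ has dimension $1=|\mu(F,G)|$. If $b\ge2$, then the $b$-chains from $F$ to $G$ are the facets of the order complex of the open interval $(F,G)$. Its boundary map in top degree is $\sum_i(-1)^{i-1}\partial_i$. Different terms take values in spans of faces with different sets of ranks, so the kernel of the sum is $\Cy(F,G)$. Thus $\Cy(F,G)$ is the top reduced homology of the open interval, which has dimension $|\mu(F,G)|$ by Folkman's theorem \cite{Folkman}.

For independent sets $\{i_1,\dots,i_b\}$ of $\M_F$, the assignment
\[
e_{i_1}\cdots e_{i_b}\longmapsto\sum_{\sigma\in S_b}\operatorname{sgn}(\sigma)\,\bigl(F,\ F\vee i_{\sigma(1)},\ \dots,\ F\vee i_{\sigma(1)}\vee\dots\vee i_{\sigma(b)}\bigr)
\]
defines an isomorphism from $\OS^b(\M_F)$ to $\bigoplus_G\Cy(F,G)$; see \cite[Sections 3 and 4]{OS} or \cite[Section 7.10]{Bjorner}. The formula shows that the direct sum of these isomorphisms over $F\in\cL^k(\M)$ is equivariant.
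\end{proof}

\subsection{The hyperplane transform}

\begin{lemma}\label{lem:radon}
Let $L$ be a geometric lattice of positive rank, and let $f$ be a $\Q$-valued function on its atoms. If $\sum_{p\not\le H}f(p)=0$ for every coatom $H$, then $f=0$.
\end{lemma}

\begin{proof}
This is immediate in rank one. In rank two, let $m\ge2$ be the number of atoms and let $\sigma=\sum_pf(p)$. The hypothesis says that $f(p)=\sigma$ for every $p$. Then $\sigma=m\sigma$, so $f=0$.

In higher rank we use induction. Fix an atom $x$, and define a function on the atoms $P$ of $[x,\hat1]$ by
\[
f_x(P)=\sum_{p\le P,\ p\ne x}f(p).
\]
Every atom $p\ne x$ lies below exactly one such $P$, and a coatom $H\ge x$ lies above $p$ if and only if it lies above $P$. So $f_x$ satisfies the hypothesis on $[x,\hat1]$, and $f_x=0$. Since this holds for all $x$, the restriction of $f$ to each rank two interval $[\hat0,P]$ satisfies the hypothesis. The rank two case now gives $f=0$.
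\end{proof}

For $1\le b\le d$, define a degree-preserving linear map
\[
\Phi\colon\Ch_b(\M)\longrightarrow\bigoplus_{H\in\cL^{d-1}(\M)}\Ch_{b-1}(\M^H),\qquad
F_\bullet\longmapsto\sum_{\substack{H\ge F_{b-1}\\ H\not\ge F_b}}(F_0,\dots,F_{b-1})_H,
\]
where the subscript records the summand.

\begin{proposition}\label{prop:embedding}
The map $\Phi$ is an injective homomorphism of graded $\Mob(\M)$-modules.
\end{proposition}

\begin{proof}
The algebra $\Mob(\M)$ is generated by the elements $y_x$ for atoms $x$, so it is enough to compare $\Phi(y_xF_\bullet)$ with $y_x\Phi(F_\bullet)$.

Suppose first that $x\le F_b$, so that $y_xF_\bullet=0$. Every $H$ occurring in $\Phi(F_\bullet)$ satisfies $H\cap F_b=F_{b-1}$. If $x\not\le H$, then $y_x$ annihilates $\Ch_{b-1}(\M^H)$. If $x\le H$, then $x\le F_{b-1}$, and $y_x$ annihilates $(F_0,\dots,F_{b-1})_H$. Hence $y_x\Phi(F_\bullet)=0$.

Suppose next that $x\not\le F_b$. A hyperplane contains $F_{b-1}\vee x$ but not $F_b\vee x$ if and only if it contains $F_{b-1}$ and $x$ but not $F_b$. Both $\Phi(y_xF_\bullet)$ and $y_x\Phi(F_\bullet)$ are the sum of $(F_0\vee x,\dots,F_{b-1}\vee x)_H$ over these hyperplanes. This proves that $\Phi$ is a homomorphism.

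Now let $\eta\in\ker\Phi$, and fix a $(b-1)$-chain $(F_0,\dots,F_{b-1})$ with $F_{b-1}\ne E$. For each flat $G$ covering $F_{b-1}$, let $f(G)$ be the coefficient of $(F_0,\dots,F_{b-1},G)$ in $\eta$. For a hyperplane $H\ge F_{b-1}$, the coefficient of $(F_0,\dots,F_{b-1})_H$ in $\Phi(\eta)$ is $\sum_{G\not\le H}f(G)$, so this sum vanishes. Lemma \ref{lem:radon} for the lattice $[F_{b-1},E]$ gives $f=0$. Every coefficient of $\eta$ arises in this way, so $\eta=0$.
\end{proof}

Applying the proposition $b$ times, and using $\Ch_0(\M^K)=\Mob(\M^K)$, we obtain the following.

\begin{corollary}\label{cor:embedding}
For $0\le b\le d$, there is an injective homomorphism of graded $\Mob(\M)$-modules
\[
\Ch_b(\M)\longrightarrow\bigoplus_{K_\bullet}\Mob(\M^{K_0}),
\]
where $K_\bullet$ runs over the $b$-chains with $K_b=E$. Each $\M^{K_0}$ has rank $d-b$.
\end{corollary}

\section{Submodules of intersection cohomology}\label{sec:IH}

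\subsection{The intersection cohomology module}
The intersection cohomology $\IH(\M)$ of \cite{SHT} is a finite-dimensional graded $\Mob(\M)$-module concentrated in degrees $0,\dots,d$. It contains $\Mob(\M)$ as a submodule, and $\IH^0(\M)=\Q$. When $d\le1$, it equals $\Mob(\M)$. Shifts are indexed so that $\N[-t]^k=\N^{k-t}$, and we put
\[
A_r=\Q[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2),\qquad\deg z_i=1.
\]
We use three known properties of $\IH(\M)$.

\begin{theorem}\label{thm:known}
Let $\M$ be a simple matroid of rank $d$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $\ell=\sum_{p\in\cL^1(\M)}c_py_p$ with all $c_p>0$, and $k\le d/2$, then $\ell^{d-2k}\colon\IH^k(\M)\to\IH^{d-k}(\M)$ is an isomorphism.
\item If $i\in E$ is not a coloop, then, as a graded module over the subalgebra $\Mob(\M\setminus i)$,
\[
\IH(\M)\cong\bigoplus_\nu\IH\bigl((\M\setminus i)^{G_\nu}\bigr)[-t_\nu],
\]
where the $t_\nu$ are nonnegative integers and $G_\nu$ is a flat of $\M\setminus i$ of rank $d-2t_\nu$.
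\item If $i\in E$ is a coloop, then $\IH(\M)\cong\IH(\M\setminus i)\otimes A_1$ as graded modules over $\Mob(\M)\cong\Mob(\M\setminus i)\otimes A_1$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.6(2)]{SHT}. Part (2) is Theorem A of \cite[Section 4.5]{SHT}; see Section 9 of that paper for the argument. Part (3) is a case of the product formula in \cite[Theorem B(c) and Theorem 1.4]{Parity}. Comparing degree zero in part (2), we see that exactly one $t_\nu$ is zero.

\subsection{Reduction to Boolean algebras}

\begin{lemma}\label{lem:split}
Let $\N$ be a graded submodule of a direct sum $V_1\oplus\dots\oplus V_m$ of finite-dimensional graded modules. There are graded submodules $\N_\nu\subseteq V_\nu$ such that $\dim\N^k=\sum_\nu\dim\N_\nu^k$ for all $k$.
\end{lemma}

\begin{proof}
Let $\N_\nu$ be the projection of $\N\cap(V_1\oplus\dots\oplus V_\nu)$ to $V_\nu$. The kernel of this projection is $\N\cap(V_1\oplus\dots\oplus V_{\nu-1})$, so the dimensions add up.
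\end{proof}

An {\bf upper family} on an $n$-element set is a possibly empty collection $\cU$ of subsets that is closed under taking supersets. We write $|\cU|_m$ for the number of its members of size $m$, which is zero for $m<0$.

\begin{proposition}\label{prop:boolean}
Let $\N$ be a graded $\Mob(\M)\otimes A_r$-submodule of $\IH(\M)\otimes A_r$, and let $D=d+r$. There are finitely many integers $0\le a_\alpha\le D/2$, at most one of which is zero, and upper families $\cU_\alpha$ on sets of size $D-2a_\alpha$, such that
\[
\dim\N^k=\sum_\alpha|\cU_\alpha|_{k-a_\alpha}\qquad\text{for all }k.
\]
\end{proposition}

\begin{proof}
We use induction on $|E|$, for all $r$ at once.

If $E$ is empty, then $\N$ is a homogeneous ideal of $A_r$. Order the monomials $z_S=\prod_{i\in S}z_i$ lexicographically, and let $\cU$ consist of those $S$ for which $z_S$ is the leading monomial of a homogeneous element of $\N$. Then $\dim\N^k=|\cU|_k$. If $z_S$ is the leading monomial of $f$ and $i\notin S$, then $z_{S\cup i}$ is the leading monomial of $z_if$. So $\cU$ is an upper family, and it suffices to take this one family with shift zero.

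Now choose $i\in E$. If $i$ is a coloop, then Theorem \ref{thm:known}(3) identifies $\N$ with a submodule of $\IH(\M\setminus i)\otimes A_{r+1}$. The number $D$ is unchanged, and the inductive hypothesis applies.

If $i$ is not a coloop, regard $\N$ as a module over $\Mob(\M\setminus i)\otimes A_r$. Put $\M_\nu=(\M\setminus i)^{G_\nu}$, with the notation of Theorem \ref{thm:known}(2). Lemma \ref{lem:split} gives submodules $\N_\nu\subseteq\IH(\M_\nu)\otimes A_r$ with
\[
\dim\N^k=\sum_\nu\dim\N_\nu^{k-t_\nu}.
\]
They are submodules over $\Mob(\M_\nu)\otimes A_r$, because $\Mob(\M\setminus i)\to\Mob(\M_\nu)$ is surjective. Each $\M_\nu$ is simple, has rank $d-2t_\nu$, and has fewer elements than $\M$. By induction, the Hilbert function of $\N_\nu$ is a sum of contributions of upper families with shifts $a$ on sets of size $D-2t_\nu-2a$. Each of these contributes to $\N$ with shift $t_\nu+a$, as required. This shift vanishes only if $t_\nu=a=0$, which happens at most once.
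\end{proof}

\subsection{Growth of shifted upper families}

\begin{lemma}\label{lem:growth}
Let $0\le e\le a\le D/2$, and let $\cU$ be an upper family on a set of size $D-2a$. If $e\le k\le j\le D-k$, then
\[
\frac{|\cU|_{k-a}}{\binom{D-2e}{k-e}}\le\frac{|\cU|_{j-a}}{\binom{D-2e}{j-e}}.
\]
\end{lemma}

\begin{proof}
The left side is zero if $k<a$, so assume that $a\le k\le j\le D-a$. Counting inclusions between members of consecutive sizes gives $(D-2a-m)|\cU|_m\le(m+1)|\cU|_{m+1}$. Hence
\begin{equation}\label{eq:LYM}
\frac{|\cU|_{k-a}}{\binom{D-2a}{k-a}}\le\frac{|\cU|_{j-a}}{\binom{D-2a}{j-a}}.
\end{equation}
For $a\le m\le D-a$, we have
\[
\rho(m):=\frac{\binom{D-2a}{m-a}}{\binom{D-2e}{m-e}}=\frac{(D-2a)!}{(D-2e)!}\prod_{i=e}^{a-1}(m-i)(D-m-i).
\]
Each factor $(m-i)(D-m-i)$ is positive and decreases as $|m-D/2|$ increases. Since $|j-D/2|\le|k-D/2|$, it follows that $\rho(k)\le\rho(j)$. Multiply this inequality by \eqref{eq:LYM}.
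\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:lefschetz} and \ref{thm:diagonal}}

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
By Corollary \ref{cor:embedding}, $\N$ is isomorphic to a graded submodule of a direct sum of modules $\IH(\M^K)$ with $\rk K=d-b$. The image of $\ell$ in $\Mob(\M^K)$ has a positive coefficient at every atom of $\M^K$. By Theorem \ref{thm:known}(1), multiplication by $\ell^{d-b-2k}$ is injective on each $\IH^k(\M^K)$. Since $j-k\le d-b-2k$, part (1) follows.

For part (2), Lemma \ref{lem:split} reduces the inequality to the case of an $\Mob(\M^K)$-submodule of a single $\IH(\M^K)$. Apply Proposition \ref{prop:boolean} with $r=0$, and sum the inequalities of Lemma \ref{lem:growth} with $D=d-b$ and $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
Apply Proposition \ref{prop:boolean} to $\N=\Mob(\M)$ with $r=0$. Since $\N^0\ne0$, some family $\cU_\alpha$ has $a_\alpha=0$ and contains the empty set. That family consists of all subsets of a $d$-element set, and all the other shifts are positive. Therefore
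\[
W_m(\M)-\binom dm=\sum_{a_\alpha\ge1}|\cU_\alpha|_{m-a_\alpha}\qquad\text{for all }m.
\]
Now sum the inequalities of Lemma \ref{lem:growth} with $D=d$ and $e=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}: the inequalities}
Theorem \ref{thm:lefschetz} moves an interval of ranks upward. We also need to lengthen it. The next proof uses standard facts about M\"obius functions and broken circuits, for which see \cite{Bjorner}.

\begin{lemma}\label{lem:mobius}
Let $L$ be a geometric lattice of rank $r\ge1$. Then
\[
\sum_{H\text{ coatom}}|\mu(\hat0,H)|\le r\,|\mu(\hat0,\hat1)|
\qquad\text{and}\qquad
\sum_{p\text{ atom}}|\mu(p,\hat1)|\le r\,|\mu(\hat0,\hat1)|.
\]
\end{lemma}

\begin{proof}
For each atom $x$, Weisner's theorem and the alternation of signs give $|\mu(\hat0,\hat1)|=\sum_{H\not\ge x}|\mu(\hat0,H)|$. Sum this over the $r$ elements $x$ of a basis. Each coatom omits at least one of them, which proves the first inequality.

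For the second, let $\M'$ be the simple matroid of $L$, and order its elements. Then $|\mu(\hat0,\hat1)|$ is the number of nbc bases of $\M'$, that is, bases containing no broken circuit. We claim that at least $|\mu(p,\hat1)|$ of them contain a given element $p$. If $p$ is a coloop, then all of them do, and $|\mu(p,\hat1)|=|\mu(\hat0,\hat1)|$. Otherwise, deletion and contraction show that $\M'\setminus p$ has $|\mu(\hat0,\hat1)|-|\mu(p,\hat1)|$ nbc bases. An nbc basis of $\M'$ that avoids $p$ is an nbc basis of $\M'\setminus p$, so the claim follows. Sum over $p$, and note that every basis has $r$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(1)]
Let $\varphi_{k,l}$ denote either $w_{k,l}(\M)/w_{k,l}(\B_d)$ or $s_{k,l}(\M)/s_{k,l}(\B_d)$, with the same choice throughout. We must show that $\varphi_{k,l}\le\varphi_{k',l'}$.

A flat of rank $l$ is covered by at least $d-l$ flats, and a flat of rank $k$ covers at least $k$ flats. Therefore
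\[
(d-l)\,s_{k,l}\le s_{k,l+1}\quad(l<d),\qquad k\,s_{k,l}\le s_{k-1,l}\quad(k>0).
\]
The same observations and Lemma \ref{lem:mobius}, applied to intervals of rank $l-k+1$, give
\begin{align*}
(d-l)\,w_{k,l}&\le\sum_{F\le G\lessdot G'}|\mu(F,G)|\le(l-k+1)\,w_{k,l+1}&&(l<d),\\
k\,w_{k,l}&\le\sum_{F'\lessdot F\le G}|\mu(F,G)|\le(l-k+1)\,w_{k-1,l}&&(k>0),
\end{align*}
where $F$ and $G$ have ranks $k$ and $l$. All of these are equalities for $\B_d$. Hence
\begin{equation}\label{eq:widen}
\varphi_{k,l}\le\varphi_{k,l+1}\qquad\text{and}\qquad\varphi_{k,l}\le\varphi_{k-1,l}
\end{equation}
whenever the terms are defined.

Assume \eqref{eq:order}. If $k'\le k$, then repeated use of \eqref{eq:widen} finishes the proof. Otherwise, put $b=l-k$, so that $k<k'\le d-l=d-b-k$. For fixed $b$, both $w_{m,m+b}(\B_d)$ and $s_{m,m+b}(\B_d)$ are constant multiples of $\binom{d-b}{m}$. Theorem \ref{thm:lefschetz}(2), applied to $\Cy_b(\M)$ or $\Ch_b(\M)$, thus gives $\varphi_{k,l}\le\varphi_{k',k'+b}$. Since $k'+b\le l'$, we conclude by \eqref{eq:widen}.
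\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}: optimality}
We write $\PG(r-1,q)$ for the projective geometry of rank $r$ over $\mathbb F_q$. Implied constants below depend only on $d$.

\begin{proof}[Proof of Theorem \ref{thm:optimal}(2)]
Since $\Cy_b(\M)\subseteq\Ch_b(\M)$, we have $w_{k,l}\le s_{k,l}$ for all indices. It is therefore enough to find matroids for which $s_{k',l'}/w_{k,l}$ tends to zero.

Suppose that $l'<l$. For $U_{d,n}$, we have $w_{k,l}\ge\binom nl$ because $l<d$, while $s_{k',l'}=O(n^{l'})$. Let $n$ tend to infinity.

For the remaining cases, put $b=l-k$, $m=\min(k,d-l)\ge1$, and $h=\max(k,d-l)$. The failure of \eqref{eq:order} now means that
\begin{equation}\label{eq:fail}
k'>h\qquad\text{or}\qquad k'+(d-l')>m+h.
\end{equation}
Consider the matroid
\[
\M(q)=\PG(b+1,q)\oplus\PG(1,q)^{\oplus(m-1)}\oplus\B_1^{\oplus(h-m)}.
\]
It has $h$ summands and rank $b+m+h=d$. It has $O(q^e)$ complete flags, where $e=\binom{b+2}{2}+m-1$.

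Choose a point and a hyperplane containing it in $\PG(b+1,q)$, and a point on each of the $m-1$ lines. There are at least $q^{b+1}q^bq^{m-1}$ choices. Let $F$ be the union of the chosen points and a fixed set of $k-m$ coloops, and let $G$ be the union of $F$ and the chosen hyperplane. Then $F$ and $G$ have ranks $k$ and $l$. The interval $[F,G]$ is the lattice of subspaces of $\mathbb F_q^b$, so $|\mu(F,G)|=q^{\binom b2}$. It follows that
\[
w_{k,l}(\M(q))\ge q^{2b+m+\binom b2}=q^e.
\]

Now let $F'\le G'$ be flats of ranks $k'$ and $l'$. Suppose that, in every summand, $F'$ has rank at most one and $G'$ has corank at most one. Then $k'\le h$. Moreover, each of the first $m$ summands contributes at most two to $k'+(d-l')$, and each of the others contributes at most one. So $k'+(d-l')\le m+h$, which contradicts \eqref{eq:fail}.

Thus one of $[\varnothing,F']$ and $[G',E]$ has a factor that is a projective geometry over $\mathbb F_q$ of rank at least two. Every saturated chain from rank $k'$ to rank $l'$ therefore extends to at least $q$ complete flags. Hence $s_{k',l'}(\M(q))=O(q^{e-1})$, and we let $q$ tend to infinity.
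\end{proof}

\section{Intervals without weights}\label{sec:second}

Let $W_{k,l}(\M)$ be the number of pairs of flats $F\le G$ of ranks $k$ and $l$. For $l-k\le1$, it agrees with $w_{k,l}(\M)$ and $s_{k,l}(\M)$. For longer intervals, even the comparison with the complementary ranks can fail.

\begin{proposition}\label{prop:second}
Let $0\le k\le l\le d$, put $(a,b,c)=(k,\,l-k,\,d-l)$, and assume that $a<c$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $b\le1$ or $a\le b\le c$, then $W_{k,l}(\M)\le W_{d-l,d-k}(\M)$ for every matroid of rank $d$.
\item If $b>c$, then $W_{d-l,d-k}/W_{k,l}$ has infimum zero over the matroids of rank $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a pair $F\le G$ has type $(\rk F,\ \rk G-\rk F,\ d-\rk G)$, and let $f(a,b,c)$ count the pairs of type $(a,b,c)$. We are comparing $f(a,b,c)$ with $f(c,b,a)$.

The case $b\le1$ is part of Theorem \ref{thm:main}. If $a\le b\le c$, apply \eqref{eq:DW} to lower intervals, then to upper intervals, and then to lower intervals again:
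\[
f(a,b,c)\le f(b,a,c)\le f(b,c,a)\le f(c,b,a).
\]

If $b>c$, take $\PG(2,q)^{\oplus a}\oplus U_{b+c-2a,n}$. A projective plane has $(q^2+q+1)(q+1)$ pairs of type $(1,1,1)$ and $O(q^2)$ pairs of every other type. For fixed $n$ and $q\to\infty$, we obtain
\[
q^{-3a}f(a,b,c)\longrightarrow\binom n{b-a}\qquad\text{and}\qquad q^{-3a}f(c,b,a)\longrightarrow\binom n{c-a}.
\]
The ratio of the second limit to the first tends to zero as $n\to\infty$.
\end{proof}

\begin{remark}
We have not been able to decide the remaining range $2\le b<a<c$. The pairs of flats whose ranks differ by $b$ span a quotient module of $\Ch_b(\M)$, and Theorem \ref{thm:lefschetz} applies only to submodules.
\end{remark}

\end{document}
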